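\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Persistence exponents for reacting random walks\\ in a Sinai landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles perform random walks in a common recurrent random environment on the line. Two that meet annihilate with probability $r$ and coalesce otherwise. In 1999, Le Doussal and Monthus predicted by a renormalization argument that the persistence probabilities of this system decay like powers of $\log t$, with exponents depending on $r$. We prove this, with the exact exponents, for the persistence of a site, of a particle with or without coalescences, and of a domain with or without mergers. Four of the five exponents are given by a zero of a confluent hypergeometric function. The proof follows the valley of a tagged particle through the excursions of the landscape.
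\end{abstract}

\section{Introduction and statement of the results}

Let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d.\ with values in $[\kappa,1-\kappa]$, where $\kappa>0$, and define the \textbf{landscape} $U$ by
$$U(0)=0,\qquad U(x)-U(x-1)=\log\frac{\omega_x}{1-\omega_x}.$$
We assume that these increments have mean zero and variance $\sigma^2>0$. Particles live on bonds, and bond $x$ joins the sites $x$ and $x+1$. A particle at $x$ jumps to $x-1$ at rate $\omega_x$ and to $x+1$ at rate $1-\omega_{x+1}$, so its motion is reversible for $e^{-U}$. This is a version of the walk of Sinai (1982). At time $t$ it is typically at the bottom of a valley of depth at least $\log t$, at a distance of order $(\log t)^2$ from its start.

Fix $r\in(0,1]$ and put
$$p:=\frac1{1+r},\qquad \rho:=1-p=pr.$$
Initially the bonds are occupied independently with probability $p$. The particles move independently, and when one jumps on another they annihilate with probability $r$ and coalesce otherwise. The probability $\PP$ includes the average over the environment.

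The sites between two consecutive particles form a \textbf{domain}. A domain dies when these two particles meet. If they annihilate, the domains on its two sides \textbf{merge}, and each is considered to live on in the union. For $r=1/(q-1)$, the particles are the interfaces of the $q$-state voter model, started from independent uniform opinions, in which site $x$ copies $x+1$ at rate $\omega_x$ and $x-1$ at rate $1-\omega_x$.

Persistence questions ask for the probability that a feature of the initial state is still present at time $t$. Without disorder, the exponent for a site to stay uncrossed was found by Derrida, Hakim and Pasquier (1996); see FitzGerald, Tribe and Zaboronski (2022) for a rigorous treatment. The domain exponents were introduced and estimated by Krapivsky and Ben-Naim (1997). For the disordered system, Fisher, Le Doussal and Monthus (1998) and, in detail, Le Doussal and Monthus (1999) obtained exact values from a non-rigorous renormalization of the landscape.

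The predictions of that method have been confirmed for a single walker or its valley (Dembo, Guionnet and Zeitouni (2001), Cheliotis (2005, 2015), Devulder (2016)), and for the random field Ising chain in equilibrium (Collin, Giacomin and Hu (2024)). Gallesco (2013) studied the meeting time of finitely many walkers. To our knowledge, the exponents of the reacting system have remained unproved. We establish them here. The first is elementary.

\begin{theorem}[Sites]\label{site}
As $t\to\infty$,
$$\PP(\text{no particle jumps across the site $0$ up to time } t)=(\log t)^{-2p+o(1)}.$$
\end{theorem}

In the $q$-state voter model, a site therefore keeps its opinion with probability $(\log t)^{-2(1-1/q)+o(1)}$.

For the other exponents, let $\Psi(a,b;z)$ be the confluent hypergeometric function of the second kind. For $\lambda\in(0,2]$, define
\begin{equation}\label{bdef}
b(\lambda):=\min\{b>1-\lambda:\ \Psi(-\lambda,b;2)=0\}.
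\end{equation}
Lemma \ref{root} shows that the minimum exists. For example, $b(1)=2$ and $b(2)=0$.

\begin{theorem}[Particles and domains]\label{main}
Each of the following probabilities equals $(\log t)^{-\beta+o(1)}$ as $t\to\infty$.
\begin{enumerate}
\item[(i)] Given a particle at $0$ initially, it meets no other particle up to time $t$. Here $\beta=b(2\rho)$.
\item[(ii)] Given a particle at $0$ initially, it is not annihilated up to time $t$, coalescences being allowed. Here $\beta=b(2p)$.
\item[(iii)] The domain that initially contains the site $0$ is alive at time $t$, mergers being allowed. Here
$$\beta=b\Big(\frac{1+2\rho+\sqrt{1+4\rho p}}2\Big).$$
\item[(iv)] Given particles at $-1$ and $0$ initially, the domain between them is alive at time $t$ and has never merged. Here $\beta=2b(p)-2$.
\end{enumerate}
\end{theorem}

For pure annihilation, (iii) gives $\beta\approx0.5096$ and (iv) gives $\beta\approx5.06$. Le Doussal and Monthus measure decay in powers of $(\log t)^2$, so in their notation the five exponents are $2\theta,2\delta_A,2\psi_A,2\psi,2\delta$. The values are due to them, and our contribution is the proof for the particle system. We do not treat their further exponent for thermally averaged trajectories, and we do not identify the $o(1)$ corrections.

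\subsection{The collision word}

Put a \textbf{walker} on every bond. Walkers move like particles, using one Poisson clock for each bond and direction, but they always coalesce. Walker $x$ is the one started from $x$. Whenever it meets another walker, write the letter $\Ls$ or $\Rs$ according to the side on which the other one was. Let $W^x(s,t)$ be the word written during $(s,t]$, and let $W_t:=W^0(0,t)$. The length of a word $w$ is $|w|$.

Let $M_\Ls,M_\Rs$ be substochastic square matrices whose sum is irreducible, with Perron root $\lambda$. Assume that both have a positive $(o,o)$ entry for some index $o$. For $w=w_1\cdots w_k$, let $F(w)$ be the $o$-th coordinate and $\ol F(w)$ the largest coordinate of the vector $M_{w_1}\cdots M_{w_k}\mathbf 1$.

\begin{theorem}\label{word}
Both $\EE F(W_t)$ and $\EE\ol F(W_t)$ equal $(\log t)^{-b(\lambda)+o(1)}$. In particular, for $z\in(0,1]$,
$$\EE z^{|W_t|}=(\log t)^{-b(2z)+o(1)}.$$
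\end{theorem}

Our main tool comes from Cheliotis (2015), who counted the jumps of the bottom of a Brownian valley as its depth grows. He reads the two halves of the path outward, excursion by excursion. The overshoots then have scale-free laws, and a first step analysis leads to Kummer's equation. A collision also occurs when the tagged valley absorbs a neighbor and its bottom stays put, so we continue the reading up to the two tops of the valley.

A second argument is needed to pass to the walkers. The events in question are rarer than the near-ties in the landscape at which the walkers fail to follow the valleys. We therefore cut the range of depths into blocks, in such a way that a near-tie spoils only its own block.

Section \ref{marks} derives Theorem \ref{main}(i)--(iii) from Theorem \ref{word}, which is proved in Sections \ref{brown}--\ref{blocks}. Theorem \ref{main}(iv) is proved in Section \ref{unmerged} and Theorem \ref{site} in Section \ref{sites}. The constants $C,c>0$ do not depend on $t$.

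\section{From particles to words. Proof of Theorem \ref{main}(i)--(iii)}\label{marks}

We use a classical thinning; see Arratia (1981) for $r=1$. Declare the initial walkers active independently with probability $p$. When two walkers meet, the result is inactive if both were inactive, and active if exactly one was active. If both were active, it is inactive with probability $r$. The active walkers form the particle system.

Since $2p(1-p)+p^2(1-r)=p$, conditionally on the motion every walker is active with probability $p$. Moreover, walkers with disjoint sets of ancestors have independent marks. In particular, the walkers met by walker $0$ have i.i.d.\ marks.

At each collision, an active walker thus meets no particle with probability $\rho$, and avoids annihilation with probability $1-pr=p$. The probabilities in (i) and (ii) are $\EE\rho^{|W_t|}$ and $\EE p^{|W_t|}$, and Theorem \ref{word} applies.

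For (iii), consider the two gaps between walker $0$ and its neighboring walkers. The domain initially contains the left gap. As long as it lives it contains at least one of the two, because it is a union of consecutive gaps. There are three states: it contains only the left gap, only the right gap, or both. Walker $0$ is inactive exactly in the third state.

Suppose that a letter $\Ls$ is written, so that the left gap closes.
\begin{itemize}
\item In the first state, the domain survives, in the same state, only if the arriving walker is inactive.
\item The second state turns into the third if there is an annihilation, and is otherwise unchanged.
\item The third state turns into the second if the arriving walker is active, and is otherwise unchanged.
\end{itemize}
The letter $\Rs$ is symmetric. The transition matrices are
$$M_\Ls=\begin{pmatrix}\rho&0&0\\0&p&\rho\\0&p&\rho\end{pmatrix},\qquad
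M_\Rs=\begin{pmatrix}p&0&\rho\\0&\rho&0\\p&0&\rho\end{pmatrix}.$$
Take $o=3$. The initial state is the third one with probability $\rho$, so the probability in (iii) lies between $\rho\,\EE F(W_t)$ and $\EE\ol F(W_t)$. The Perron root of $M_\Ls+M_\Rs$ is the larger solution of $(\lambda-1)(\lambda-2\rho)=2\rho p$, which is the number in the statement. \qed

\section{The word of a Brownian valley}\label{brown}

Let $B$ be a two-sided Brownian motion with variance $\sigma^2$. The right \textbf{depth} of a local maximum $c$ is the largest value of $B(c)-B$ attained to the right of $c$ before $B$ exceeds $B(c)$. The left depth is defined likewise. We call $c$ a \textbf{$\gamma$-maximum} if both depths are at least $\gamma$. The $\gamma$-minima are the $\gamma$-maxima of $-B$, and the two kinds of $\gamma$-extrema alternate. A \textbf{$\gamma$-slope} joins two consecutive $\gamma$-extrema. A \textbf{$\gamma$-valley} joins two consecutive $\gamma$-maxima, its \textbf{tops}.

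As the scale $\gamma$ grows, maxima are lost and valleys merge. Write $\Ls$ or $\Rs$ whenever the valley containing $x$ loses its left or right top, and let $w(x;\gamma,\gamma')$ be the word written between the scales $\gamma$ and $\gamma'$. It depends only on the heights of the $\gamma$-slopes.

We write $E,E'$ for independent exponential variables of mean one. Recall from excursion theory that the maximum of a Brownian motion before its first fall of size $\gamma$ has the law of $\gamma E$ (see Neveu and Pitman (1989)). Let $\QQ$ be the law under which the heights of the $1$-slopes are i.i.d.\ copies of $1+E$. Under $\QQ$, let $w(a)$ be the word of a given valley between the scales $1$ and $a$.

\subsection{The exponent}

\begin{lemma}\label{root}
The minimum in \eqref{bdef} exists. For $b=b(\lambda)$, the function $\Phi:=\Psi(-\lambda,b;\cdot)$ has a derivative $\varphi$ which is positive on $[2,\infty)$, and $\varphi(z)\sim\lambda z^{\lambda-1}$ as $z\to\infty$.
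\end{lemma}

\begin{proof}
We use the following facts about $\Phi_b:=\Psi(-\lambda,b;\cdot)$ from Lebedev (1972), Chapter 9. It solves Kummer's equation
\begin{equation}\label{kummer}
z\Phi_b''+(b-z)\Phi_b'+\lambda\Phi_b=0.
\end{equation}
As $z\to\infty$, we have $\Phi_b\sim z^\lambda$ and $\Phi_b'\sim\lambda z^{\lambda-1}$, locally uniformly in $b$. Also $\Phi_{1-\lambda}(z)=z^\lambda$. Integrating \eqref{kummer} gives
\begin{equation}\label{integrated}
z^be^{-z}\Phi_b'(z)=\lambda\int_z^\infty s^{b-1}e^{-s}\Phi_b(s)\,ds .
\end{equation}
Hence $\Phi_b\ge0$ on $[2,\infty)$ implies $\Phi_b'>0$ there.

The set of $b$ with $\Phi_b>0$ on $[2,\infty)$ is open and contains $1-\lambda$. If $b>0$ belongs to it, then \eqref{integrated} gives
$$\Phi_b(3)>\int_2^3\Phi_b'\ge\lambda3^{-b}\,\Phi_b(3)\int_3^\infty s^{b-1}e^{-s}\,ds,$$
which is impossible for large $b$. So the component of $1-\lambda$ has a finite right end. There $\Phi_b$ is nonnegative, hence increasing, and must vanish at $2$.
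\end{proof}

\subsection{Following the valley}

Let $H_-,H_+$ be the heights of the two slopes of a valley at scale $\gamma$. Let $D_-$ be the left depth of its left top and $D_+$ the right depth of its right top. Read the path outward from each top until it is $\gamma$ below that top. We realize $\QQ$ by continuing the path with independent Brownian motions beyond these two points, at scale $1$.

\begin{lemma}\label{chain}
Given what has been read at scale $\gamma$, the depths $D_\pm$ are independent, with $\PP(D_\pm>y)=\gamma/y$ for $y\ge\gamma$. The next letter is written at the scale $\gamma'=\min\{H_-,H_+,D_-,D_+\}$. It is $\Rs$ in the two cases
\begin{align*}
\gamma'=D_+:&\qquad (H_-,H_+)\to(H_-,\ H_++\gamma'E),\\
\gamma'=H_+:&\qquad (H_-,H_+)\to(H_-+\gamma'E,\ \gamma'+\gamma'E'),
\end{align*}
where $E,E'$ are independent of the past. The other two cases are symmetric.
\end{lemma}

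\begin{proof}
The unread parts are independent Brownian motions, and the law of $D_\pm$ is the gambler's ruin formula. The inward depth of the lower top is $H_-\wedge H_+$, and that of the higher top is larger. This identifies $\gamma'$ and the letter.

If $\gamma'=D_+$, the path returns to the level of the right top. It then rises by $\gamma'E$ before its next fall of size $\gamma'$, which gives the new top. If $\gamma'=H_+$, the path descends to the level of the bottom. It then falls by $\gamma'E$ before its first rise of size $\gamma'$, which gives the new bottom. After that rise it gains a further $\gamma'E'$ before reaching the new top.

In both cases the reading ends $\gamma'$ below the new top. On the left we have learned only that $D_->\gamma'$, and we read on to that depth. The strong Markov property lets us repeat the argument.
\end{proof}

\begin{proposition}\label{palm}
Let $\lambda\in(0,2]$, and let $G$ be a function from words to $[0,1]$ with $c\lambda^k\le\sum_{|w|=k}G(w)\le C\lambda^k$ for all $k$. Then $\EE_\QQ G(w(a))=a^{-b(\lambda)+o(1)}$ as $a\to\infty$.
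\end{proposition}

\begin{proof}
Let $S$ be the value of $H_-+H_+$ at scale $1$, and weight $\QQ$ by $\varphi(S)$.

\smallskip\noindent\textsc{Claim}: Let $w$ have length $k$. Under the weighted measure restricted to $\{w(a)=w\}$, the heights at scale $a$ have density $a^{-2}f_k(a,x+y)$ on $\{x,y>a\}$, where
$$f_0(a,s)=\varphi(s)e^{2-s},\qquad
f_{k+1}(a,s)=\int_1^a\!\int_{2\gamma}^s\gamma^{-2}e^{-(s-u)/\gamma}f_k(\gamma,u)\,du\,d\gamma .$$

For $k=0$, the factor $a^{-2}$ is the probability that both $D_\pm$ exceed $a$. Assume the claim for $w$, and consider a further letter $\Rs$ at scale $\gamma$ that produces the heights $(x,y)$. Put $s=x+y$. The first case of Lemma \ref{chain} occurs at rate $1/\gamma$, and the second occurs when $\gamma$ reaches $H_+$. Their intensities are
$$\gamma^{-4}\int_\gamma^y f_k(\gamma,x+y')e^{-(y-y')/\gamma}dy'
\quad\text{and}\quad
\gamma^{-4}\int_\gamma^x f_k(\gamma,x'+\gamma)e^{-(x-x')/\gamma}e^{-(y-\gamma)/\gamma}dx' .$$
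These are the integrals of $\gamma^{-4}f_k(\gamma,u)e^{-(s-u)/\gamma}$ over $u\in[x+\gamma,s]$ and over $u\in[2\gamma,x+\gamma]$. Their sum depends only on $s$. No further letter is written up to scale $a<x\wedge y$ with probability $(\gamma/a)^2$. Integrating over $\gamma$ proves the claim for $w\Rs$, and $w\Ls$ is symmetric.

\smallskip
The sum $f=\sum_k\lambda^kf_k$ is the unique locally bounded solution on $\{s\ge2a\ge2\}$ of the Volterra equation
$$\partial_af(a,s)=\lambda a^{-2}\int_{2a}^se^{-(s-u)/a}f(a,u)\,du,\qquad f(1,s)=\varphi(s)e^{2-s}.$$
With $b=b(\lambda)$, we have $f(a,s)=a^{-b}e^{2-s/a}\varphi(s/a)$. Indeed, for $z=s/a$ the equation becomes
$$(z-b)\varphi(z)-z\varphi'(z)=\lambda(\Phi(z)-\Phi(2)),$$
which is \eqref{kummer} because $\Phi(2)=0$. It follows that $\EE_\QQ[\varphi(S)G(w(a))]$ lies between two constant multiples of
$$a^{-2}\int_{2a}^\infty(s-2a)f(a,s)\,ds=a^{-b}\int_2^\infty(z-2)e^{2-z}\varphi(z)\,dz .$$
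Finally, $c/S\le\varphi(S)\le CS$. The event $\{S>(\log a)^2\}$ contributes less than any power of $a$, with or without the weight. So removing the weight changes the answer by at most a power of $\log a$.
\end{proof}

By the Perron--Frobenius theorem, Proposition \ref{palm} applies to $F$ and to $\ol F$.

\subsection{The heights given the path near the origin}

Let $\gamma H_i$, $i\in\mathbb Z$, be the heights of the $\gamma$-slopes of $B$, the one containing $0$ having index $0$. By Cheliotis (2005), Section 2, the law of $(H_i)$ has density
\begin{equation}\label{central}
(2H_0-1)/3\ge1/3
\end{equation}
with respect to $\QQ$. By symmetry, it is independent of the direction of the central slope. We also need a conditional upper bound.

\begin{lemma}\label{density}
Given a path $B|[-n,n]$ of oscillation at most $\gamma/4$, the law of $(H_i)$ has density at most $CH_0$ with respect to $\QQ$.
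\end{lemma}

\begin{proof}
The central slope is identified by reading the path until it has moved $\gamma$ away from each of its two ends. The part read covers $[-n,n]$. By the strong Markov property, the other $H_i$ are i.i.d.\ copies of $1+E$, independent of that part.

Suppose that the central slope ascends; the other case is symmetric. If its upper end lies in $[0,n]$, its level is $\max_{[0,n]}B$. Otherwise its level is $B(n)+\gamma E$, where $\gamma E$ is the rise of $B(n+\cdot)$ before its first fall of size $\gamma$. The same holds for the lower end, with an independent $E'$. The two ends cannot both lie in $[-n,n]$. Hence $H_0$ is one of $c_1+E$, $c_2+E'$, $c_3+E+E'$, where $|c_i|\le1/4$ are determined by the given path. Its density on $[1,\infty)$ is therefore at most $Cxe^{-x}$.
\end{proof}

\section{The walkers follow the valleys}\label{follow}

The \textbf{climb} from $z$ to $y$ is the maximum of $U$ between these points minus $U(z)$. Let $\tau_y$ be the hitting time of $y$. In the next lemma the environment is fixed.

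\begin{lemma}\label{walk}
Let $a<z<c$ and $\ell=c-a$. The following hold, as do their mirror images.
\begin{enumerate}
\item[(a)] $P_z(\tau_y\le s)\le2se^{U(z)-U(y)}$ for $y\ne z$.
\item[(b)] $P_z(\tau_c<\tau_a)\le C\ell\exp(\max_{[a,z]}U-U(c))$.
\item[(c)] If from each point of $(a,c)$ the climb to $a$ or the climb to $c$ is at most $D$, then $E_z(\tau_a\wedge\tau_c)\le C\ell^2e^D$.
\item[(d)] Let $m\in(a,c)$ satisfy $U(a),U(c)\ge U(m)+H$, and let the climb from each point of $[a,c]$ to $m$ be at most $D$. Outside an event of probability $C(se^{-H}+\ell^3e^D/s)$, the following holds for a given walker. If it hits $m$ by time $s/2$, then it merges with walker $m$ by time $s$, and both stay in $(a,c)$ from their first visits to $m$ until time $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conductance of an edge is comparable to the value of $e^{-U}$ at either of its ends. We use the usual electrical formulas; see Lyons and Peres (2016), Chapter 2.

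By reversibility, the walker is at $y'$ at any given time with probability at most $e^{U(z)-U(y')}$. So the right side of (a) bounds the expected number of jumps into $y$. The probability in (b) is a ratio of two resistances. For (c), the expected time spent at a state before absorption is at most its weight times its resistance to the absorbing set. This product is at most $C\ell e^D$.

In (d), part (a) shows that the two walkers stay in $(a,c)$, so we may reflect them at $a$ and $c$. They are independent until they meet. Apply the argument of (c) to the pair, with the diagonal as absorbing set. The climb from any point to a minimizer of $U$ on $[a,c]$ is also at most $D$. Moving first one coordinate and then the other to this minimizer lowers the weight by a factor of at most $e^D$ along the way. The expected meeting time is thus at most $C\ell^3e^D$, and Markov's inequality completes the proof.
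\end{proof}

From now on, $\Gamma:=\log t$ and $\Lambda:=\log\Gamma$. We call an event \textbf{negligible} if its probability is $O(\Gamma^{-M})$ for every $M$. A real point $x$ is identified with the bond $\lfloor x\rfloor$. By Koml\'os, Major and Tusn\'ady (1976), we can construct $B$ so that, outside a negligible event,
\begin{equation}\label{kmt}
|U(x)-B(x)|\le\Lambda^2\qquad\text{for }|x|\le\Gamma^3 .
\end{equation}

Fix $\eta\in(0,1/4)$ and put $\Delta:=\Gamma^{\eta/2}$. For $\Gamma^\eta\le\gamma<\gamma'\le\Gamma$, let $I:=[-\gamma'^2\Lambda^4,\gamma'^2\Lambda^4]$. The event $\cN(\gamma,\gamma')$, which depends only on $B|I$, is defined by two requirements.
\begin{itemize}
\item The path $B|I$ has at least six $\gamma'$-extrema on each side of $0$.
\item If $y_1<y_2<\cdots$ are its $(\gamma/2)$-extrema, the numbers $|B(y_i)-B(y_j)|$, $i<j$, are at distance at least $\Delta$ from one another and from $0,\gamma,\gamma'$.
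\end{itemize}
Let $m^-<0<m^+$ be the $\gamma$-minima nearest to $0$.

\begin{proposition}\label{dynamics}
Outside a negligible event, the following hold on $\cN(\gamma,\gamma')$.
\begin{enumerate}
\item[(a)] By time $e^\gamma$, each walker started in $[m^-,m^+]$ has merged with walker $m^-$ or walker $m^+$.
\item[(b)] $W^{m^\pm}(e^\gamma,e^{\gamma'})=w(m^\pm;\gamma,\gamma')$.
\item[(c)] By time $e^{\gamma'}$, walker $m^\pm$ has merged with the walker from the bottom of the $\gamma'$-valley containing $m^\pm$, and with no walker started outside $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $g\in[\gamma,\gamma']$ regular if it is at distance at least $\Delta/2$ from all the numbers $|B(y_i)-B(y_j)|$. The scales $\gamma,\gamma'$ are regular. Let $I'$ be the interval between the second $\gamma'$-minimum on the left of $0$ and the second on the right.

Fix a regular $g$, and consider a $g$-slope that meets $I'$. Its height is at least $g+\Delta/2$. Its largest move against its direction is at most $g-\Delta/2$, because that move is either smaller than $\gamma/2$ or one of the listed numbers. In view of \eqref{kmt}, Lemma \ref{walk} gives the following three statements, each with negligible failure probability.
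\begin{enumerate}
\item[(1)] A walker started from a $g$-minimum in $I'$ stays in its $g$-valley up to time $e^g$.
\item[(2)] A walker started between consecutive $g$-minima in $I'$ hits one of them by time $e^g/2$, and merges with the walker from that minimum by time $e^g$.
\item[(3)] If the walker in (2) starts from a $\gamma$-minimum $z$, the $g$-minimum it hits first is the bottom of the $g$-valley containing $z$.
\end{enumerate}
Here (1) uses part (a) of the lemma, and (2) uses parts (c) and (d). For (3) we use part (b). If $z$ is not itself the bottom, the highest point between $z$ and the bottom is some $y_i$, which lies at least $\Delta$ below the top on that side.

Apply this to all starting bonds in $I'$ and to the scales $\gamma$, $\gamma'$, and one regular scale between any two consecutive listed numbers in $[\gamma,\gamma']$. There are polynomially many such choices.

At time $e^\gamma$, the walkers descending from $I'$ are exactly those from the $\gamma$-minima, and these are distinct. At each later time $e^g$, two of them have merged if and only if they started in the same $g$-valley. Between consecutive chosen scales at most one maximum is lost, since distinct maxima are lost at distinct listed numbers. Finally, walkers from outside $I'$ are separated from walkers $m^\pm$ by the walkers from the ends of $I'$. This proves (a)--(c).
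\end{proof}

\section{Joining the scales. Proof of Theorem \ref{word}}\label{blocks}

Let $X$ be a function of two words with values in $[0,1]$. Assume that, for the words of two adjacent valleys between the scales $1$ and $a$,
\begin{equation}\label{Xexp}
\EE_\QQ X\le a^{-\beta+o(1)},\qquad\text{where }\beta\ge0.
\end{equation}
Choose a fixed integer $N$ so large that $A:=\Gamma^{(1-\eta)/N}$ satisfies $A^{14+2\beta}\le\Gamma^{\eta/2}$. Put
$$\gamma_k:=\Gamma^\eta A^k,\qquad \gamma_k':=\gamma_{k+1}/\Lambda^4 ,$$
so that $\gamma_N=\Gamma$. Let $m_k^\pm$ be the $\gamma_k$-minima nearest to $0$. For $0\le k<N$, define
$$G_k:=X\big(w(m_k^-;\gamma_k,\gamma_k'),\,w(m_k^+;\gamma_k,\gamma_k')\big)\quad\text{on }\cN(\gamma_k,\gamma_k'),$$
and $G_k:=1$ otherwise. Let $\cN:=\bigcap_{k<N}\cN(\gamma_k,\gamma_{k+1})$.

\begin{lemma}\label{product}
We have
$$\EE\prod_{k<N}G_k\le A^{-\beta N}\Gamma^{o(1)},\qquad
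\EE\Big[\prod_{k<N}G_k;\ \cN^c\Big]\le A^{-\beta N-1}\Gamma^{o(1)}.$$
The same bounds hold if, on an interval $[-n,n]$ with $n\le\gamma_0^2$, the path $B$ is replaced by a fixed path with oscillation at most $\gamma_0/8$ and no ties among its local extrema.
\end{lemma}

\begin{proof}
Let $\cF_k$ be generated by $B$ on $[-n_k,n_k]$, where $n_k=\gamma_k^2/\Lambda^4$. In the setting of the last sentence, take $n_0=n$ instead. Let $O_k$ be the event that the oscillation on this interval is at most $\gamma_k/8$. Its complement is negligible. Note that $G_k$ is $\cF_{k+1}$-measurable and that $\cN(\gamma_k,\gamma_{k+1})\in\cF_{k+2}$.

\smallskip\noindent\textsc{Claim}: On $O_k$, for $\gamma'\in\{\gamma_k',\gamma_{k+1}\}$, we have $\PP(\cN(\gamma_k,\gamma')^c\mid\cF_k)\le CA^{-2-2\beta}$.

The length of $I$ is $2\gamma'^2\Lambda^4\le2A^2\gamma_k^2\Lambda^4$. So, outside a conditionally negligible event, $I$ contains six $\gamma'$-extrema on each side and at most $A^3$ extrema of scale $\gamma_k/2$. The second requirement can then fail only if one of $CA^{12}$ nonzero integer linear forms in the heights of the $(\gamma_k/2)$-slopes falls in a given interval of length $2\Delta$. By Lemma \ref{density}, each such event has conditional probability at most $C\Delta/\gamma_k\le C\Gamma^{-\eta/2}$. The claim follows.

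\smallskip
Given the direction of the central slope, the valleys of $m_k^\pm$ consist of slopes with fixed indices. Apply Lemma \ref{density} at scale $\gamma_k$, truncate at $H_0\le\Lambda^2$, and use \eqref{Xexp} and the claim. This gives
$$\EE(G_k\mid\cF_k)\le A^{-\beta}\Gamma^{o(1)}\qquad\text{on }O_k.$$
Conditioning successively, from the last block to the first, proves the first bound.

For the second, suppose that $\cN(\gamma_k,\gamma_{k+1})$ fails. Replace $G_k$ and $G_{k+1}$ by the indicator of this failure and condition as before. The result is at most $CA^{-2-2\beta}A^{-\beta(N-2)}\Gamma^{o(1)}$. It remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{word}]
Write $b=b(\lambda)$ and take $X(u,v)=\max\{\ol F(u),\ol F(v)\}$. By Proposition \ref{palm}, \eqref{Xexp} holds with $\beta=b$, and $b\ge0$ because $\ol F\le1$. The matrices are substochastic, so
$$F(uv)\le\ol F(uv)\le\ol F(u)\ol F(v)\le1 .$$

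\emph{Upper bound.} By Proposition \ref{dynamics}(a),(b), outside a negligible event,
$$\ol F(W_t)\le\prod_{k<N}\ol F\big(W^0(e^{\gamma_k},e^{\gamma_k'})\big)\le\prod_{k<N}G_k .$$
Lemma \ref{product} gives $\EE\ol F(W_t)\le\Gamma^{-b(1-\eta)+o(1)}$.

\emph{Lower bound.} Let $w^*:=w(0;\gamma_0,\Gamma)$. By \eqref{central} and Proposition \ref{palm}, we have $\EE F(w^*)\ge A^{-bN}\Gamma^{o(1)}$. Since $F(w^*)\le\prod_kG_k$, the second bound of Lemma \ref{product} shows that
\begin{equation}\label{lowerB}
\EE[F(w^*);\cN]\ge\Gamma^{-b(1-\eta)+o(1)} .
\end{equation}
Let $m$ be the bottom of the $\gamma_0$-valley containing $0$. Apply Proposition \ref{dynamics}(b),(c) to each pair of scales $\gamma_k,\gamma_{k+1}$. On $\cN$, outside a negligible event, we get $W^m(e^{\gamma_0},t)=w^*$, and the ancestors of walker $m$ at time $e^{\gamma_0}$ lie in $[-\Gamma^{3\eta},\Gamma^{3\eta}]$.

It remains to control the times before $e^{\gamma_0}$. The collisions that formed this walker make a binary tree with at most $3\Gamma^{3\eta}$ leaves. Descending always into the smaller subtree, we find an ancestor $x$ with
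$$|W^x(0,e^{\gamma_0})|\le\log_2(3\Gamma^{3\eta}).$$
The assumption on the $(o,o)$ entries gives $F(uv)\ge c^{|u|}F(v)$. Hence
$$\sum_{|x|\le\Gamma^{3\eta}}F(W^x(0,t))\ge\Gamma^{-C\eta}F(w^*),$$
with $C$ independent of $\eta$. All terms on the left have the same expectation, so \eqref{lowerB} yields $\EE F(W_t)\ge\Gamma^{-b-C\eta+o(1)}$. Now let $\eta\to0$.
\end{proof}

\section{Domains that never merge. Proof of Theorem \ref{main}(iv)}\label{unmerged}

By Section \ref{marks}, the probability in question is $\EE Z_0$, where
$$Z_x:=p^{|W^{x-1}(0,t)|+|W^x(0,t)|}\,\mathbf 1\{\text{walkers $x-1$ and $x$ have not met by time }t\}.$$
Let $X(u,v):=p^{|u|+|v|}$ if $u$ has no letter $\Rs$ and $v$ has no letter $\Ls$, and $X(u,v):=0$ otherwise.

Consider the chain of Lemma \ref{chain} with $D_-=\infty$, and let
$$Y(a):=\EE_\QQ\big[p^{|w(a)|};\ w(a)\text{ has no }\Ls\big]$$
for that chain. Restoring $D_-$ multiplies this by $\PP(D_->a)=1/a$. So Proposition \ref{palm}, with $\lambda=p$, gives $Y(a)=a^{1-b(p)+o(1)}$.

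The common top of two adjacent valleys survives exactly as long as both slopes adjacent to it stay higher than the scale. Until then, the two valleys evolve by reading disjoint half-paths. Therefore
$$\EE_\QQ X=Y(a)^2=a^{-\beta+o(1)},\qquad \beta=2b(p)-2 .$$
We use the notation of Section \ref{blocks} for this $X$.

\smallskip\emph{Upper bound.} If walkers $-1$ and $0$ do not meet, then in Proposition \ref{dynamics}(a) they merge with walkers $m^-$ and $m^+$ respectively. Hence $Z_0\le\prod_kG_k$ outside a negligible event, and $\EE Z_0\le\Gamma^{-\beta(1-\eta)+o(1)}$.

\smallskip\emph{Lower bound.} We can no longer choose a convenient ancestor, so we prescribe the landscape at the scales below $\gamma_0$. Let $g_j=2\gamma_04^{j-J}$ for $0\le j\le J$, with $J$ chosen so that $g_0\in[g_*,4g_*)$ for a large constant $g_*$. Then $J\le C\eta\Lambda$.

Let $c_0=0$ and $c_{j+1}=c_j+2\lceil g_j^2\rceil$, and let $u_j$ be the midpoint of $[c_j,c_{j+1}]$. A path has \textbf{hook} $j$ if, on this interval, its increment from $c_j$ stays within $g_j/100$ of the broken line with values $0,-10g_j,-9g_j$ at $c_j,u_j,c_{j+1}$. Hooks on the negative axis are the mirror images.

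By Donsker's theorem, $U$ has the hooks $0,\dots,J-4$ on both sides with probability at least $\Gamma^{-C\eta}$. Condition on such a piece of $U$; its oscillation is less than $\gamma_0/9$. On this piece, let $B$ be the linear interpolation of $U$, slightly perturbed to remove ties. Continue $B$ on both sides by Brownian motions satisfying \eqref{kmt}. Proposition \ref{dynamics} and Lemma \ref{product} apply to this $B$.

Let $\mathcal H$ be the event that the following happen on both sides.
\begin{itemize}
\item The path $B$ has the hooks $J-3,\dots,J$.
\item After $c_{J+1}$ it falls by $40g_J$ within a distance $g_J^2$, with no rise of size $g_J/20$. We call $u_{J+1}$ the first point where this fall is complete.
\end{itemize}
By scaling, $\PP(\mathcal H)\ge c$. Put $X^*:=X(w(m_0^-;\gamma_0,\Gamma),w(m_0^+;\gamma_0,\Gamma))$.

On $\mathcal H$, the valley of $m_0^+$ has a left slope higher than $9g_J$ and a right slope of some height $\gamma^*\in[0.9g_J,1.2g_J]$. Its first letter is written at scale $\gamma^*$, by the second case of Lemma \ref{chain}. The path after $u_{J+1}$ is unconditioned, so the new heights are at least $\gamma^*(1+E)$ and exactly $\gamma^*(1+E')$. In the chain defining $Y$, the left height matters only through the requirement that it stay above the scale, so increasing it increases the weight. The negative side is symmetric and independent. Hence $\EE[X^*;\mathcal H]\ge A^{-\beta N}\Gamma^{o(1)}$. Since $X^*\le\prod_kG_k$, Lemma \ref{product} gives
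\begin{equation}\label{lowerX}
\EE[X^*;\mathcal H\cap\cN]\ge\Gamma^{-\beta(1-\eta)+o(1)} .
\end{equation}

\smallskip\noindent\textsc{Claim}: Given an environment satisfying $\mathcal H$ and \eqref{kmt}, with probability at least $4/5$, walker $u_0$ avoids $0$ and has at most $C+J$ collisions from the right up to time $e^{\gamma_0}$.

Inside hook $j$, the climbs to $u_j$ are at most $g_j/40$, and the two ends lie at least $9g_j$ and $0.9g_j$ above $U(u_j)$. Lemma \ref{walk} gives the following for each $j\le J$, outside an event of probability $Ce^{-cg_j}$.
\begin{enumerate}
\item[(1)] Walker $u_j$ stays inside hook $j$ up to time $e^{g_j/2}$.
\item[(2)] If $j<J$, it avoids $c_j$ until it hits $u_{j+1}$, and it merges with walker $u_{j+1}$ by time $e^{g_{j+1}/2}$.
\item[(3)] Every walker from $[u_j,u_{j+1}]$ merges with walker $u_j$ or walker $u_{j+1}$ by time $e^{g_j/8}$. For $j=J$, the second alternative is replaced by the following: it hits $u_{J+1}$ by that time, and does not return to $c_{J+1}$ before time $e^{g_J}$.
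\end{enumerate}
For large $g_*$, all of these hold with probability at least $4/5$.

By (1) and (2), walker $u_0$ avoids $0$. By (1), it is kept apart from walker $u_{j+1}$ until time $e^{g_j/2}=e^{g_{j+1}/8}$, when the mergers in (3) for the interval $[u_{j+1},u_{j+2}]$ are complete. So, apart from the boundedly many walkers from $[u_0,u_1]$, the only walkers it meets from the right before time $e^{g_J/2}=e^{\gamma_0}$ are walkers $u_1,\dots,u_J$. This proves the claim.

\smallskip
Suppose that the claim's conclusion holds on both sides, that $\cN$ holds, and that $X^*>0$. We also exclude the negligible events of Proposition \ref{dynamics}. Walkers $\pm u_0$ have not met by time $e^{\gamma_0}$, so they have merged with walkers $m_0^\pm$. From then on they write the two words in $X^*$, and they do not meet before time $t$. Thus there is a site $x$ between $-u_0$ and $u_0$ such that walkers $x-1$ and $x$ do not meet. Their collisions exceed in number the outer collisions of walkers $\pm u_0$ by at most $4u_0$. Consequently
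$$\sum_{|x|\le u_0}Z_x\ge p^{C+2J}X^*\ge\Gamma^{-C\eta}X^* .$$
Combining \eqref{lowerX}, the probability of the first hooks and translation invariance, we obtain $\EE Z_0\ge\Gamma^{-\beta-C\eta+o(1)}$. Let $\eta\to0$ in both bounds. \qed

\section{Crossings of a site. Proof of Theorem \ref{site}}\label{sites}

The two half-lines do not interact until a particle crosses the site $0$. Run the walkers on the bonds $x\ge0$, remove each one that jumps to $-1$, and let $K$ be the number of removals up to time $t$. The removed walkers have disjoint sets of ancestors, so, given the motion, none is active with probability $\rho^K$. Given $\omega_0$, the negative half-line is an independent system of the same kind. It therefore suffices to prove, uniformly in $\omega_0$, that
\begin{equation}\label{half}
\EE(\rho^K\mid\omega_0)=\Gamma^{-p+o(1)} .
\end{equation}

We cut $U$ at its excursions of record depth below the running maximum, as in Section 6 of Cheliotis (2015). Start with $T_0=0$ and some $h_0>0$. Step $k\ge1$ waits for the first point after $T_{k-1}$ at which $U$ is more than $h_{k-1}$ below its running maximum. Let $c_k$ be the last preceding location of that maximum, and let $T_k$ be the first later point with $U\ge U(c_k)$. Let $m_k$ be a minimizer of $U$ on $[c_k,T_k]$, and put $h_k:=U(c_k)-U(m_k)$.

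Write $h=h_{k-1}$. Given the past, the law of the step depends only on $h$. The increments of $U$ are bounded, so optional stopping gives
\begin{equation}\label{pareto}
\PP(h_k>y\mid\text{past})=\frac{h+O(1)}{y+O(1)},\qquad y\ge h .
\end{equation}

Fix $\varepsilon\in(0,1/3)$, and let $z_k$ be the last point of $[c_k,m_k]$ with $U>U(c_k)-\varepsilon h$. Call the step \textbf{good} if
\begin{enumerate}
\item[(G1)] $(1+3\varepsilon)h\le h_k\le h/\varepsilon$, \ $T_k-T_{k-1}\le h^3$, and $U(c_k)\ge U(T_{k-1})+\varepsilon h$;
\item[(G2)] $U$ has no fall larger than $(1-\varepsilon)h$ inside $[T_{k-1},z_k]$;
\item[(G3)] the climb to $m_k$ from each point of $[c_k,T_k]$ is at most $(1-\varepsilon)h_k$.
\end{enumerate}
The bound on $T_k-T_{k-1}$ holds with probability tending to one as $h\to\infty$. For a Brownian path, the other inequalities almost surely hold strictly for all small $\varepsilon$; for (G2), note that $z_k\to c_k$ as $\varepsilon\to0$. By Donsker's theorem, the probability of a good step tends to one as $h\to\infty$ and then $\varepsilon\to0$.

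Let $\xi_k$ be the indicator that step $k$ is good. By \eqref{pareto}, for $s\in(0,1)$, both
\begin{equation}\label{step}
\EE\big[\rho^{\xi_k}(h_k/h)^s\mid\text{past}\big]\quad\text{and}\quad
\EE\big[\rho\,\xi_k(h_k/h)^s\mid\text{past}\big]
\end{equation}
tend to $\rho/(1-s)$ in the same double limit. This value crosses $1$ at $s=p$.

\smallskip\emph{Upper bound.} Take $s<p$, $\varepsilon$ small, and $h_0=\Lambda^2$. Then $\rho^{\xi_1+\dots+\xi_k}h_k^s$ is a supermartingale. Stopping at the first $n$ with $h_n>\Gamma/2$ gives
$$\EE\rho^{\xi_1+\dots+\xi_n}\le\Gamma^{-s+o(1)}.$$
Outside a negligible event, $c_n\le\Gamma^3$. Suppose that $1\le k<n$ and that step $k+1$ is good. We apply Lemma \ref{walk} to walker $m_k$, with negligible errors.
\begin{itemize}
\item By (a), it does not reach $c_k$ before time $e^{(1-\varepsilon)h_k}$.
\item By (b) and (G1), it reaches $-1$ before $c_{k+1}$.
\item By (c), it does so by time $e^{(1+\varepsilon)h_k}\le t$, since all climbs to $-1$ from $[0,c_{k+1}]$ are at most $h_k+C$.
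\end{itemize}
By (G1), these time intervals are disjoint for different $k$. Hence $K\ge\xi_2+\dots+\xi_n$ outside a negligible event. Letting $s\uparrow p$ gives the upper bound in \eqref{half}.

\smallskip\emph{Lower bound.} Take $s\in(p,1)$, $\varepsilon$ small, and $h_0$ a large constant. Then $\rho^k\xi_1\cdots\xi_kh_k^s$ is a submartingale. Let $n$ be the first index with $h_n>2\Gamma$, and stop at $n$ or at the first bad step. This stopping time is bounded, and $h_n\le2\Gamma/\varepsilon$ when all steps are good. Therefore
\begin{equation}\label{allgood}
\EE[\rho^n;\ \text{steps }1,\dots,n\text{ are good}]\ge c\,\Gamma^{-s}.
\end{equation}

Fix such an environment and put $s_k=e^{(1-\varepsilon/2)h_k}$. For $2\le k\le n$, Lemma \ref{walk} gives the following, outside an event of probability $Ce^{-c\varepsilon h_{k-1}}$.
\begin{itemize}
\item Every walker from $[m_{k-1},z_k]$ hits $m_{k-1}$ or $z_k+1$ by time $s_{k-1}/2$. This uses (c), together with (G3) for step $k-1$ and (G2) for step $k$.
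\item From any point of $(z_k,m_k]$, a walker hits $m_k$ before $c_k$, and does so within time $s_k/4$. This uses (b), (c) and (G3).
\item For $j\in\{k-1,k\}$, each of these walkers that hits $m_j$ by time $s_j/2$ merges with walker $m_j$ inside $(c_j,T_j)$. This uses (d) and (G3).
\end{itemize}
Since $s_{k-1}/2+s_k/4\le s_k/2$, every walker from $[m_{k-1},m_k]$ merges with walker $m_{k-1}$ or walker $m_k$ before being removed. The $h_k$ grow geometrically, so the failure probabilities sum to at most $1/4$ if $h_0$ is large.

By (a), walker $m_n$ is not removed by time $t$, except with probability $2e^{-\Gamma}$. In that case no walker to its right is removed either. Hence, with probability at least $1/2$,
$$K\le m_1+n\le h_0^3+n.$$
By \eqref{allgood}, $\EE(\rho^K\mid\omega_0)\ge c\,\Gamma^{-s}$. Letting $s\downarrow p$ completes the proof of \eqref{half}. \qed

\section*{References}
\small
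\begin{description}
\item Arratia, R. (1981). Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$. \emph{Ann. Probab.} \textbf{9}.

\item Cheliotis, D. (2005). Diffusion in random environment and the renewal theorem. \emph{Ann. Probab.} \textbf{33}. arXiv:math/0310306.

\item Cheliotis, D. (2015). Metastable states in Brownian energy landscape. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{51}. arXiv:1308.6397.

\item Collin, O., Giacomin, G. and Hu, Y. (2024). The random field Ising chain domain-wall structure in the large interaction limit. arXiv:2401.03927.

\item Dembo, A., Guionnet, A. and Zeitouni, O. (2001). Aging properties of Sinai's model of random walk in random environment. arXiv:math/0105215.

\item Derrida, B., Hakim, V. and Pasquier, V. (1996). Exact exponent for the number of persistent spins in the zero-temperature dynamics of the one-dimensional Potts model. \emph{J. Stat. Phys.} \textbf{85}.

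\item Devulder, A. (2016). Persistence of some additive functionals of Sinai's walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{52}. arXiv:1402.2267.

\item Fisher, D. S., Le Doussal, P. and Monthus, C. (1998). Random walks, reaction-diffusion, and nonequilibrium dynamics of spin chains in one-dimensional random environments. \emph{Phys. Rev. Lett.} \textbf{80}, 3539.

\item FitzGerald, W., Tribe, R. and Zaboronski, O. (2022). Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems. \emph{Ann. Probab.} \textbf{50}.

\item Gallesco, C. (2013). Meeting time of independent random walks in random environment. \emph{ESAIM Probab. Stat.} \textbf{17}.

\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1976). An approximation of partial sums of independent RV's, and the sample DF. II. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{34}.

\item Krapivsky, P. L. and Ben-Naim, E. (1997). Domain statistics in coarsening systems. \emph{Phys. Rev. E} \textbf{56}, 3788.

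\item Lebedev, N. N. (1972). \emph{Special Functions and Their Applications}. Dover.

\item Le Doussal, P. and Monthus, C. (1999). Reaction diffusion models in one dimension with disorder. \emph{Phys. Rev. E} \textbf{60}, 1212.

\item Lyons, R. and Peres, Y. (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.

\item Neveu, J. and Pitman, J. (1989). Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. \textbf{1372}, 239--247.

\item Sinai, Ya. G. (1982). The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} \textbf{27}.
\end{description}

\end{document}
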